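\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bbm}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newenvironment{remark}{\begin{rem}\normalfont}{\end{rem}}

\title{An elementary proof of the critical shock limit\\ for two-speed TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We study TASEP started from $2\Z$, where the particles starting on the negative half-line jump at rate $1$ and the others at rate $\alpha$. For $1-\alpha$ of order $t^{-1/3}$, Ferrari and Nejjar proved that the particle positions near the shock at time $t$ converge to a transition process $\mathcal{M}_a$. We give a short proof of this theorem, which starts from the generator and uses no earlier formula or estimate for TASEP. The joint distribution function is a finite determinant, and a residue computation turns it into the determinant of an extended kernel. The convergence of this kernel and its tail bounds are then obtained together, from one inequality on a circle.
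\end{abstract}

\section{Introduction}\label{SectIntro}
In the totally asymmetric simple exclusion process (TASEP), particles on $\Z$ make unit jumps to the right, and jumps onto occupied sites are suppressed. Suppose that the even sites are initially occupied, and that the particles starting to the left of the origin have rate $1$ while the others have rate $\alpha$. For $\alpha<1$ the fast particles run into the slow ones and a shock forms. For fixed $\alpha$, the limit law of a particle at the shock is a product of two GOE Tracy--Widom distributions~\cite{FN14}. Ferrari and Nejjar~\cite{FN} found that if $1-\alpha$ is of order $t^{-1/3}$, with $t$ the observation time, one sees instead a family of processes $\mathcal{M}_a$, $a\in\R$, where $\mathcal{M}_0$ is a rescaled Airy$_1$ process.

Their proof rests on several earlier works. The representation of TASEP by a signed determinantal measure~\cite{Sas05,BFPS07,BF08} gives a kernel defined through a biorthogonalization problem. For $M$ slow particles this problem is solved in~\cite{BFS09}, and one then lets $M\to\infty$. The steepest descent analysis treats bounded arguments, moderate deviations and large deviations separately, with contours that depend on the arguments and on their order. For two of the three terms of the kernel the estimates are taken from~\cite{BFS08}.

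Later, Quastel and Rahman~\cite{QR20} obtained the same limit for TASEP with equal rates and two initial densities, using the convergence of TASEP to the KPZ fixed point~\cite{MQR21}. They also determined its behavior as $a\to\infty$. For equal rates, the formula of~\cite{MQR21} was checked directly against the Kolmogorov equation in~\cite{NQR20}. Its extension to particle-dependent rates is given in~\cite{MR25}, where the asymptotics of two-speed systems is left open.

In this paper we prove the main theorem of~\cite{FN} (Theorem~\ref{ThmMain} below) using none of these results. There are three steps.
\begin{itemize}
\item[(1)] The joint distribution function depends on finitely many particles, and it is a ratio of two finite determinants. No limit $M\to\infty$ is needed.
\item[(2)] A residue computation identifies this ratio with the determinant of an extended kernel. The kernel is explicit because of the symmetries $z\mapsto 1-z$ of $z(z-1)$ and $z\mapsto\alpha-z$ of $z(z-\alpha)$. No point process appears.
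\item[(3)] All contours are circles which do not depend on the arguments of the kernel. On them $\ln(1+s)\leq s$ gives a Gaussian majorant, and the exponential decay of the kernel can be read off from the radius.
\end{itemize}

Several of the ideas have a history. The determinant in~(1) is a summed form of the formula of Sch\"utz~\cite{Sch97}, extended to particle-dependent rates in~\cite{RS06}; for a Brownian version see~\cite{War07}. The closest precedent for~(2) is the work of Liu and Tripathi~\cite{LT26}, building on~\cite{BLL26}. They convert determinants of this type into Fredholm determinants on a contour and thereby rederive the path integral formula of~\cite{MQR21}. Our Lemma~\ref{LemImages} plays the role of their characteristic function, and the two quadratic polynomials are those of~\cite{BFPS07,BFS09}. Circles passing at distance $t^{-1/3}$ from the critical point were used by Johansson~\cite{Jo03} for the polynuclear growth model. The final step, by conjugation and Hadamard's inequality, is the usual one, see e.g.~\cite{BFP07}. Our contribution is the direct route to the extended kernel, and the observation that circles settle all regimes of this problem at once.

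Section~\ref{SectModel} contains the model and the statement. The proof is in Section~\ref{SectProof}: steps (1) and (2) in Section~\ref{SectFinite}, and step (3) in Section~\ref{SectScaling}. The appendix matches our expression for the limit kernel with those of~\cite{FN}.

\section{Model and result}\label{SectModel}
Particles are labeled by $n\in\Z$ from right to left, and $x_n(t)$ is the position of particle $n$ at time $t$. They carry independent Poisson clocks with rates $v_n$. When its clock rings, a particle moves one step to the right if that site is empty. The \emph{two-speed TASEP} is given by
\begin{equation}\label{eqModel}
x_n(0)=-2n,\qquad v_n=\begin{cases}1,& n\geq 1,\\ \alpha,& n\leq 0.\end{cases}
\end{equation}
Fix $a\in\R$. The critical scaling is
\begin{equation}
\e=(t/2)^{-1/3},\qquad \alpha=1-2a\e,
\end{equation}
and the rescaled process is $X_t(u)=-\e\,\big(x_{n(u,t)}(t)-x(u,t)\big)$, where
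\begin{equation}
n(u,t)=\lfloor t/4+(u+a)\e^{-2}\rfloor,\qquad x(u,t)=\lfloor -2(u+a)\e^{-2}\rfloor.
\end{equation}

\begin{defin}[The process $\mathcal{M}_a$]\label{DefLimit}
Let $\cE_{b,\xi}(Z)=e^{Z^3/3+bZ^2-\xi Z}$ and
\begin{equation}\label{eqKa}
\begin{aligned}
K_a(u_1,\xi_1;u_2,\xi_2)={}&-\frac{e^{-(\xi_2-\xi_1)^2/(4(u_2-u_1))}}{\sqrt{4\pi(u_2-u_1)}}\,\Id(u_1<u_2)\\
&-\frac{1}{(2\pi\I)^2}\int_{-r+\I\R}\!\dx Z\int_{r_1+\I\R}\!\dx W\,\frac{\cE_{u_2+a,\xi_2}(W)}{\cE_{u_1+a,\xi_1}(Z)}\,\frac{2W}{Z^2-W^2}\\
&+\frac{1}{(2\pi\I)^2}\int_{-r+\I\R}\!\dx Z\int_{r_2+\I\R}\!\dx W\,\frac{\cE_{u_2+a,\xi_2}(W)}{\cE_{u_1+a,\xi_1}(Z)}\,\frac{2W}{(Z+4a)^2-W^2}.
\end{aligned}
\end{equation}
The lines are oriented upwards and satisfy
\begin{equation}\label{eqLines}
r_1>r>r_2+4|a|,\qquad r_2>|a|+\max\nolimits_k|u_k|.
\end{equation}
For $u_1<\dots<u_m$, the joint distributions of $\mathcal{M}_a$ are
\begin{equation}\label{eqFred}
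\Pb\Big(\bigcap_{k=1}^m\{\mathcal{M}_a(u_k)\leq s_k\}\Big)=\det(\Id-\chi_sK_a\chi_s)_{L^2(\{u_1,\dots,u_m\}\times\R)},
\end{equation}
where $\chi_s(u_k,\xi)=\Id(\xi>s_k)$ and the determinant stands for its Fredholm series.
\end{defin}

The integrands in \eqref{eqKa} have Gaussian decay along the lines. By Cauchy's theorem, $K_a$ is the same for all choices satisfying \eqref{eqLines}.

\begin{thm}[Theorem 2.2 of~\cite{FN}]\label{ThmMain}
For every $a\in\R$, the process $X_t$ converges to $\mathcal{M}_a$ in finite dimensional distributions as $t\to\infty$. That is, for all $u_1<\dots<u_m$ and $s_1,\dots,s_m\in\R$, the probability $\Pb(\bigcap_{k}\{X_t(u_k)\leq s_k\})$ converges to \eqref{eqFred}.
\end{thm}

\begin{remark}\label{RemMisprint}
The kernel is given twice in~\cite{FN}: by contour integrals in Definition~2.1, and by Airy functions in Lemma~A.1, which is the form used for the numerical study there. Our \eqref{eqKa} agrees with Lemma~A.1. It also agrees with Definition~2.1 once a misprint is corrected: the last integral there lacks a factor $e^{2a(\xi_2-\xi_1)}$. Both statements are checked in Appendix~\ref{SectAppendix}.
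\end{remark}

\section{Proof of Theorem~\ref{ThmMain}}\label{SectProof}

\subsection{Finite time formula}\label{SectFinite}
Here $\alpha$ is fixed, with $|1-\alpha|<1/2$, and all circles are oriented anticlockwise. We use the shifted positions $y_n(t)=x_n(t)+n$. They are weakly decreasing in $n$, start from $y_n(0)=-n$, and a ring of clock $n$ replaces $y_n$ by $\min\{y_n+1,y_{n-1}\}$. Set
\begin{equation}
p(z)=z(z-1),\qquad E_{n,y}(z)=e^{t(z-1/2)}\,\frac{(2-2z)^n}{(2z)^y},
\end{equation}
and take radii with
\begin{equation}\label{eqRadii}
0<\rho_1<\rho<\rho_2-|1-\alpha|,\qquad \rho_2<1/2.
\end{equation}

\begin{prop}\label{PropFinite}
Let $1\leq n_1<\dots<n_m=N$ and $h_1\geq\dots\geq h_m\geq 1$ be integers, and let $S=\{(k,y)\in\Z^2:1\leq k\leq m,\ -N\leq y<h_k\}$. Then
\begin{equation}\label{eqFinite}
\Pb\Big(\bigcap_{k=1}^m\{y_{n_k}(t)\geq h_k\}\Big)=\det(\Id-K)_{\ell^2(S)},\qquad K=-\phi+K^1-K^2,
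\end{equation}
where, with $\zeta_1=z$ and $\zeta_2=\alpha-z$,
\begin{align}
\phi(k,y;l,y')&=\frac{\Id(k<l)}{2\pi\I}\oint_{|z|=\rho}\frac{\dx z}{z}\,\frac{E_{n_k,y}(z)}{E_{n_l,y'}(z)},\label{eqPhi}\\
K^i(k,y;l,y')&=\frac{1}{(2\pi\I)^2}\oint_{|z|=\rho}\frac{\dx z}{z}\oint_{|w-1|=\rho_i}\!\dx w\,\frac{E_{n_k,y}(z)}{E_{n_l,y'}(w)}\,\frac{p'(w)}{p(\zeta_i)-p(w)}.\label{eqKi}
\end{align}
\end{prop}

Up to notation and a conjugation, this is the kernel of Proposition~3.1 in~\cite{FN}. We derive it from two lemmas.

Let $M=h_1$. The event in \eqref{eqFinite} depends only on the variables $\min\{y_n,M\}$, $n\leq N$. These follow the same update rule as the $y_n$, and $\min\{y_{-M},M\}=M$ at all times, exactly as if particle $-M$ were at $+\infty$. So we may delete all particles with labels outside
\begin{equation}
J=\{1-M,\dots,N\}.
\end{equation}
For $i\in J$ put $H_i=h_k$, where $k$ is the smallest index with $i\leq n_k$. Then $H_i$ is weakly decreasing, and our event says that the configuration at time $t$ lies in $B=\{y: y_i\geq H_i\textrm{ for all }i\in J\}$.

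Let $P_n(z)=(z-1)^n$ for $n\geq0$ and $P_n(z)=(z-\alpha)^n$ for $n\leq 0$, so that $P_n=(z-v_n)P_{n-1}$. With $q(z)=z(z-\alpha)$, define for $i,j\in J$
\begin{equation}
\varphi_i(z)=e^{tz}z^{-H_i}P_{i-1}(z),\qquad
\psi_j(z)=\frac{z^{-j}}{P_j(z)}=\begin{cases}p(z)^{-j},& j\geq1,\\ q(z)^{-j},& j\leq 0.\end{cases}
\end{equation}
We write $I_\infty(f)$ for $\frac{1}{2\pi\I}\oint f(z)\dx z$ over a circle enclosing $0$, $\alpha$ and $1$, and $I_\Gamma(f)$ for the same integral over $\Gamma=\{|z-1|=\rho_2\}$. The circle $\Gamma$ encloses $\alpha$ and $1$, and it lies in the half-plane $D=\{\Re z>1/2\}$.

\begin{lem}\label{LemDet}
The probability in \eqref{eqFinite} equals $\det G/\det A$, where $G_{ij}=I_\infty(\varphi_i\psi_j)$ and $A_{ij}=I_\Gamma(\varphi_i\psi_j)$ for $i,j\in J$.
\end{lem}

\begin{proof}
For $\nu\in\Z$ and $y\in\Z^J$ let
\begin{equation}
g_{ij}(t,\nu)=I_\infty\Big(e^{tz}z^{\nu-H_i}\frac{P_{i-1}}{P_j}\Big),\quad
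F(t,y)=\det[g_{ij}(t,y_j)]_{i,j\in J}\prod_{j\in J}v_j^{H_j-y_j}e^{-v_jt}.
\end{equation}
Since $\partial_tg_{ij}(t,\nu)=g_{ij}(t,\nu+1)$, we have
\begin{equation}
\partial_tF(t,y)=\sum_{j\in J}v_j\big(F(t,y+\mathbf{e}_j)-F(t,y)\big),
\end{equation}
with $\mathbf{e}_j$ the unit vectors. The $j$th term is obtained from $F$ by replacing column $j$ with $g_{ij}(t,y_j+1)-v_jg_{ij}(t,y_j)=g_{i,j-1}(t,y_j)$. It therefore vanishes if $y_j=y_{j-1}$. Thus on weakly decreasing configurations $\partial_tF=\mathcal{L}F$, where $\mathcal{L}$ is the generator of the finite system.

Now let $t=0$ and let $y$ be weakly decreasing. Suppose $y\in B$. For $i>j$ we have $y_j\geq H_j\geq H_i$, so the integrand of $g_{ij}(0,y_j)$ is a polynomial. The matrix is then triangular with diagonal entries $v_j^{y_j-H_j}$, and $F(0,y)=1$. Suppose instead that $y_n<H_n$ for some $n$. For $i\leq n\leq j$ we have $y_j<H_i$, so the integrand is $\Or(z^{-2})$ at infinity and $g_{ij}(0,y_j)=0$. The numbers of rows and columns of this zero block add up to $|J|+1$, hence $F(0,y)=0$.

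So $F(0,\cdot)=\Id_B$. As $F$ is entire in $t$ and $\mathcal{L}$ is bounded, Taylor's formula gives $F(t,\cdot)=\sum_{n\geq0}t^n\mathcal{L}^n\Id_B/n!=e^{t\mathcal{L}}\Id_B$. Our probability is the value of $F$ at $y_j=-j$, namely $\det G\,\prod_jv_j^{H_j+j}e^{-v_jt}$. Finally, $A_{ij}=0$ for $i>j$ and $A_{jj}=v_j^{-H_j-j}e^{v_jt}$, so the product is $1/\det A$.
\end{proof}

The second lemma approximates a function near $1$ and $\alpha$ by a combination of the $\psi_j$, and describes this combination near $0$.

\begin{lem}\label{LemImages}
Let $f$ be analytic in $D$, except for a pole of order at most $N$ at $1$. There is a linear combination $\tilde f=\sum_{j\in J}c_j(f)\psi_j$ such that:
\begin{itemize}
\item[(a)] $(w-\alpha)^{-M}\big(f(w)-\tilde f(w)\big)$ is analytic in $D$;
\item[(b)] $\tilde f(z)=f^1(z)-f^2(z)+\Or(z^M)$ as $z\to0$, where $f^1,f^2$ are analytic in $0<|z|\leq\rho$ and, for $|z|=\rho$,
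\begin{equation}\label{eqCauchy}
f^i(z)=\frac{1}{2\pi\I}\oint_{|w-1|=\rho_i}\dx w\,\frac{f(w)\,p'(w)}{p(\zeta_i)-p(w)}.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Since $p$ has a simple zero at $1$, we can choose $c_N,\dots,c_1$ in turn so that, with $f^1=\sum_{j=1}^Nc_jp^{-j}$, the function $g=f-f^1$ is analytic in $D$. Since $q$ has a simple zero at $\alpha$, we can choose $c_0,\dots,c_{1-M}$ so that
\begin{equation}\label{eqTaylorq}
g(w)=\sum_{j=1-M}^{0}c_j\,q(w)^{-j}+\Or\big((w-\alpha)^M\big)\qquad\textrm{as }w\to\alpha.
\end{equation}
This gives (a). Put $w=\alpha-z$ in \eqref{eqTaylorq} and use $q(\alpha-z)=q(z)$. This gives the expansion in (b) with $f^2(z)=-g(\alpha-z)$.

It remains to prove \eqref{eqCauchy}. By
\begin{equation}\label{eqFactor}
p(\zeta)-p(w)=(\zeta-w)(\zeta+w-1),
\end{equation}
the map $p$ is injective on $D$, and we take $p(w)$ as integration variable. In this variable $g$ is analytic inside the contour, while $f^1$ is analytic outside and vanishes at infinity. By Cauchy's formula, the integral in \eqref{eqCauchy} is $f^1(\zeta_i)$ if $p(\zeta_i)$ is outside the contour and $-g(\zeta_i)$ if it is inside. By \eqref{eqRadii}, both $z$ and $1-z$ are outside the circle $|w-1|=\rho_1$, so the first case holds for $i=1$. Also $\alpha-z$ is inside the circle $|w-1|=\rho_2$, so the second case holds for $i=2$.
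\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropFinite}]
For $(k,y)\in S$ let
\begin{equation}
f_{k,y}=\frac{1}{E_{n_k,y}},\qquad \Lambda_{k,y}(f)=\frac{1}{2\pi\I}\oint_{|z|=\rho}\frac{\dx z}{z}\,E_{n_k,y}(z)f(z).
\end{equation}
For $f$ analytic in $0<|z|\leq\rho$, the number $2^y\Lambda_{k,y}(f)$ is the coefficient of $z^y$ in the Laurent series of $E_{n_k,0}f$. Define the finite matrices
\begin{equation}
\begin{gathered}
T(k,y;l,y')=\Id(k\leq l)\,\Lambda_{k,y}(f_{l,y'}),\\
\Psi(k,y;j)=\Lambda_{k,y}(\psi_j),\qquad \Phi(j;l,y')=c_j(f_{l,y'}).
\end{gathered}
\end{equation}
Then $T=\Id+\phi$ is triangular and $\det T=1$. The entries of $\Psi\Phi$ are $\Lambda_{k,y}(\tilde f_{l,y'})$. Since $y<M$, the error term in Lemma~\ref{LemImages}(b) does not contribute to them, and so $\Psi\Phi=K^1-K^2$. Hence
\begin{equation}
\det(\Id-K)=\det(T-\Psi\Phi)=\det(\Id-T^{-1}\Psi\Phi)=\det(\Id-\Phi T^{-1}\Psi).
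\end{equation}
By Lemma~\ref{LemDet} it suffices to show that
\begin{equation}\label{eqClaim}
G=A-A\Phi T^{-1}\Psi.
\end{equation}

Fix $i,j\in J$. Let $\beta$ be the $j$th column of $T^{-1}\Psi$, and set
\begin{equation}
R_k=\sum_{(l,y')\in S:\ l\geq k}\beta(l,y')\,f_{l,y'},\qquad k=1,\dots,m.
\end{equation}
The equation $T\beta=\Psi(\,\cdot\,;j)$ says that $\Lambda_{k,y}(\psi_j-R_k)=0$ for $-N\leq y<h_k$. Both $\psi_j$ and $R_k$ are $\Or(z^{-N})$ at $0$, and $E_{n_k,0}(0)\neq0$. Therefore
\begin{equation}\label{eqVanish}
\psi_j(z)-R_k(z)=\Or(z^{h_k})\qquad\textrm{as }z\to0.
\end{equation}
Now let $k$ be the smallest index with $i\leq n_k$, so that $H_i=h_k$. The product $\varphi_if_{l,y'}$ is a constant multiple of $z^{y'-h_k}P_{i-1}/P_{n_l}$. For $l\geq k$ it is rational and $\Or(z^{-2})$ at infinity, because $y'<h_l\leq h_k$ and $i\leq n_l$. For $l<k$ it is analytic in $D$, because $n_l\leq i-1$. Moreover, $\varphi_i(\psi_j-R_k)$ has no pole at $0$ by \eqref{eqVanish}. Using the first, the third and the second of these facts, in this order, we get
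\begin{equation}
G_{ij}=I_\infty\big(\varphi_i(\psi_j-R_k)\big)=I_\Gamma\big(\varphi_i(\psi_j-R_k)\big)=A_{ij}-I_\Gamma(\varphi_iR_1).
\end{equation}
Finally, $(w-\alpha)^M\varphi_i(w)$ is analytic in $D$, so Lemma~\ref{LemImages}(a) gives
\begin{equation}
I_\Gamma(\varphi_if_{l,y'})=I_\Gamma(\varphi_i\tilde f_{l,y'})=(A\Phi)(i;l,y').
\end{equation}
Thus $I_\Gamma(\varphi_iR_1)=(A\Phi\beta)_i$, which proves \eqref{eqClaim}.
\end{proof}

\subsection{Scaling limit}\label{SectScaling}
Fix $a$, $u_1<\dots<u_m$ and $s_1,\dots,s_m$. Below $t$ is large, and $C,c$ are positive constants which do not depend on $t$, on the arguments $\xi,\xi'$ of the kernel, or on the integration variables. Let $b_k=u_k+a$ and $n_k=n(u_k,t)$. The event $X_t(u_k)\leq s_k$ is the same as $y_{n_k}(t)\geq h_k$, where
\begin{equation}
h_k=\lceil n_k+x(u_k,t)-s_k\e^{-1}\rceil=t/4-b_k\e^{-2}-s_k\e^{-1}+\Or(1).
\end{equation}
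For large $t$ the assumptions of Proposition~\ref{PropFinite} hold. For $\xi>s_k$ put $Y_k(\xi)=h_k-\lceil(\xi-s_k)/\e\rceil$, so that each integer below $h_k$ is the value of $Y_k$ on an interval of length $\e$. On $\Omega=\{(k,\xi):1\leq k\leq m,\ \xi>s_k\}$ define
\begin{equation}
K^{\rm resc}(k,\xi;l,\xi')=\e^{-1}K\big(k,Y_k(\xi);l,Y_l(\xi')\big)
\end{equation}
if $Y_k(\xi),Y_l(\xi')\geq-N$, and $K^{\rm resc}=0$ otherwise. The three terms of $K$ are rescaled in the same way.

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Expanding the determinant in \eqref{eqFinite} gives
\begin{equation}
\Pb\Big(\bigcap_{k=1}^m\{X_t(u_k)\leq s_k\}\Big)=\sum_{n\geq0}\frac{(-1)^n}{n!}\int_{\Omega^n}\det\big[K^{\rm resc}(k_i,\xi_i;k_j,\xi_j)\big]_{i,j=1}^n,
\end{equation}
where the integral includes the sums over $k_1,\dots,k_n$. By Proposition~\ref{PropLimit} below, the integrands converge pointwise to those of the series \eqref{eqFred}. The determinants do not change if the entries are multiplied by $e^{k_i\xi_i-k_j\xi_j}$. So by \eqref{eqBound} and Hadamard's inequality, the $n$th integrand is bounded by $C^nn^{n/2}e^{-\xi_1-\dots-\xi_n}$. Since $\sum_nC^nn^{n/2}/n!<\infty$ for every $C$, dominated convergence applies.
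\end{proof}

\begin{prop}\label{PropLimit}
For $(k,\xi),(l,\xi')\in\Omega$, the kernel $K^{\rm resc}(k,\xi;l,\xi')$ converges to $K_a(u_k,\xi;u_l,\xi')$ as $t\to\infty$, and
\begin{equation}\label{eqBound}
e^{k\xi-l\xi'}\,|K^{\rm resc}(k,\xi;l,\xi')|\leq Ce^{-\xi}.
\end{equation}
\end{prop}

The proof rests on the following estimate.

\begin{lem}\label{LemCircle}
Fix $b,\xi\in\R$, and let $n,y$ be integers depending on $t$ with
\begin{equation}\label{eqHyp}
n=t/4+b\,\e^{-2}+\Or(\e^{-1}),\qquad n+y=t/2-\xi\e^{-1}+\Or(1).
\end{equation}
\begin{itemize}
\item[(a)] For every $Z\in\mathbb{C}$, $E_{n,y}(\frac12e^{\e Z})\to1/\cE_{b,\xi}(Z)$ as $t\to\infty$.
\item[(b)] For fixed $r>|b|$ and $t$ large, $|E_{n,y}(\frac12e^{\e(-r+\I\tau)})|\leq Ce^{-c\tau^2}$ for all $|\tau|\leq\pi/\e$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Write $e^{\e Z}=1+\delta$, so that $\delta=\e Z+\Or(\e^2)$. The logarithm of $E_{n,y}$ is
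\begin{multline}
\tfrac t2\delta+n\ln(1-\delta)-y\ln(1+\delta)\\
=\big(\tfrac t2-n-y\big)\delta-\tfrac{n-y}{2}\delta^2-\tfrac{n+y}{3}\delta^3+\Or(t\delta^4).
\end{multline}
Since $t=2\e^{-3}$, this tends to $\xi Z-bZ^2-Z^3/3$.

(b) Let $\rho=\frac12e^{-\e r}$ and $z=\rho e^{\I\e\tau}$. Then
\begin{equation}\label{eqModulus}
\frac{|1-z|^2}{(1-\rho)^2}=1+\frac{2\rho(1-\cos\e\tau)}{(1-\rho)^2},
\end{equation}
and $\ln(1+s)\leq s$ gives
\begin{equation}
\ln\frac{|E_{n,y}(z)|}{E_{n,y}(\rho)}\leq-\rho\,(1-\cos\e\tau)\Big(t-\frac{n}{(1-\rho)^2}\Big).
\end{equation}
As $2(1-\rho)=1+\e r+\Or(\e^2)$, the last bracket equals $4(r-b)\e^{-2}+\Or(\e^{-1})$. To conclude, note that $1-\cos\e\tau\geq2\e^2\tau^2/\pi^2$ and that $E_{n,y}(\rho)$ is bounded by (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropLimit}]
Write $y=Y_k(\xi)$ and $y'=Y_l(\xi')$. The cutoff at $-N$ can be ignored, since it only helps in \eqref{eqBound} and is inactive for fixed $\xi,\xi'$ and large $t$. The pair $(n_k,y)$ satisfies \eqref{eqHyp} with parameters $(b_k,\xi)$, and the pair $(n_k,h_k)$ with parameters $(b_k,s_k)$.

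\emph{The double integrals.} Fix $r,r_1,r_2$ as in \eqref{eqLines}, with $r\geq m+1$. The radii $\rho=\frac12e^{-\e r}$ and $\rho_i=\frac12e^{-\e r_i}$ satisfy \eqref{eqRadii}, and in fact
\begin{equation}\label{eqGap}
\rho-\rho_1\geq c\e,\qquad \rho_2-\rho-|1-\alpha|\geq c\e.
\end{equation}
Parametrize the circles in \eqref{eqKi} by
\begin{equation}
z=\tfrac12e^{\e Z},\quad Z=-r+\I\tau,\qquad w=1-\tfrac12e^{-\e W},\quad W=r_i+\I\tau',
\end{equation}
with $|\tau|,|\tau'|\leq\pi/\e$. As $\tau'$ increases, $w$ moves clockwise. Using \eqref{eqFactor} we obtain
\begin{equation}\label{eqResc}
K^{i,{\rm resc}}=\frac{-1}{(2\pi\I)^2}\int\dx Z\int\dx W\,\frac{E_{n_k,y}(z)}{E_{n_l,y'}(w)}\,Q_i,\quad
Q_i=\frac{\e\,e^{-\e W}(2w-1)}{2(\zeta_i-w)(\zeta_i+w-1)}.
\end{equation}
For fixed $Z$ and $W$,
\begin{equation}
Q_1\to\frac{2W}{Z^2-W^2},\qquad Q_2\to\frac{2W}{(Z+4a)^2-W^2}.
\end{equation}
By the triangle inequality, \eqref{eqGap} and $\rho,\rho_i<1/2$, both $|\zeta_i-w|$ and $|\zeta_i+w-1|$ are at least $c\e$. Also $|2w-1|\leq\e|W|$. Hence $|Q_i|\leq C|W|$.

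Next, $1/E_{n,y}(w)=E_{y,n}(1-w)$, and \eqref{eqHyp} is invariant under $(n,y,b)\mapsto(y,n,-b)$. So Lemma~\ref{LemCircle} applies to both variables. Part (a) gives
\begin{equation}
E_{n_k,y}(z)\to1/\cE_{b_k,\xi}(Z),\qquad 1/E_{n_l,y'}(w)\to1/\cE_{-b_l,\xi'}(-W)=\cE_{b_l,\xi'}(W).
\end{equation}
We apply part (b) only to the pairs $(n_k,h_k)$ and $(h_l,n_l)$, which do not involve $\xi,\xi'$. Since $|2z|=e^{-\e r}$ and $|2w|\geq1$,
\begin{equation}
\begin{aligned}
|E_{n_k,y}(z)|&=|2z|^{h_k-y}\,|E_{n_k,h_k}(z)|\leq Ce^{-r\xi}e^{-c\tau^2},\\
|1/E_{n_l,y'}(w)|&=|2w|^{y'-h_l}\,|E_{h_l,n_l}(1-w)|\leq Ce^{-c\tau'^2}.
\end{aligned}
\end{equation}
By dominated convergence in \eqref{eqResc}, $K^{1,{\rm resc}}$ and $-K^{2,{\rm resc}}$ converge to the second and third terms of \eqref{eqKa}. Moreover $|K^{i,{\rm resc}}|\leq Ce^{-r\xi}$. This gives \eqref{eqBound} for these two terms, because $r\geq k+1$ and $\xi,\xi'$ are bounded from below.

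\emph{The term $\phi$.} Let $k<l$ and $d=n_l-n_k=(u_l-u_k)\e^{-2}+\Or(1)$. The ratio in \eqref{eqPhi} is $(2-2z)^{-d}(2z)^{y'-y}$, so the radius can be any number in $(0,1)$. We now take $\rho=\frac12e^{-\e l}$, that is, $z=\frac12e^{\e Z}$ with $Z=-l+\I\tau$ and $|\tau|\leq\pi/\e$. Then
\begin{equation}
\phi^{\rm resc}=\frac{1}{2\pi\I}\int\dx Z\,(2z)^{(h_k-y)-(h_l-y')}\,\frac{E_{n_k,h_k}(z)}{E_{n_l,h_l}(z)}.
\end{equation}
By Lemma~\ref{LemCircle}(a) the integrand tends to $e^{(u_l-u_k)Z^2+(\xi-\xi')Z}$. The power of $2z$ is bounded by $Ce^{-l(\xi-\xi')}$. The modulus of the ratio is its value at $z=\rho$, which is bounded by Lemma~\ref{LemCircle}(a), times \eqref{eqModulus} raised to the power $-d/2$. The fraction on the right of \eqref{eqModulus} lies in $[c\e^2\tau^2,8]$, and $\ln(1+s)\geq s/9$ on $[0,8]$. So the ratio is bounded by $Ce^{-c\tau^2}$. Dominated convergence gives
\begin{equation}
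\phi^{\rm resc}\to\frac{1}{2\pi\I}\int_{-l+\I\R}\dx Z\,e^{(u_l-u_k)Z^2+(\xi-\xi')Z}=\frac{e^{-(\xi'-\xi)^2/(4(u_l-u_k))}}{\sqrt{4\pi(u_l-u_k)}}.
\end{equation}
Finally, $e^{k\xi-l\xi'}|\phi^{\rm resc}|\leq Ce^{(k-l)\xi}\leq Ce^{-\xi}$, since $k<l$ and $\xi$ is bounded from below.
\end{proof}

\appendix

\section{The two forms of the kernel $K_a$}\label{SectAppendix}
We verify the statements of Remark~\ref{RemMisprint}. For $i=1,2$ let $b_i=u_i+a$, $\kappa_i=e^{2b_i^3/3+b_i\xi_i}$ and $\Ai_i(\lambda)=\Ai(\xi_i+b_i^2+\lambda)$.

\begin{lem}
The last two terms of \eqref{eqKa} add up to
\begin{equation}\label{eqAiry}
\begin{aligned}
\frac{\kappa_2}{\kappa_1}\int_0^\infty\dx\lambda\,\Big[&\Ai_1(\lambda)\Ai_2(\lambda)e^{\lambda(u_2-u_1)}+\Ai_1(-\lambda)\Ai_2(\lambda)e^{\lambda(2a+u_1+u_2)}\\
&-\Ai_1(\lambda)\Ai_2(\lambda)e^{\lambda(4a+u_2-u_1)}+\Ai_1(\lambda)\Ai_2(-\lambda)e^{\lambda(2a-u_1-u_2)}\Big].
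\end{aligned}
\end{equation}
Consequently $(\kappa_1/\kappa_2)K_a$ is the kernel of Lemma~A.1 in~\cite{FN}.
\end{lem}

\begin{proof}
We have
\begin{equation}
\begin{aligned}
\frac{-2W}{Z^2-W^2}&=\frac{1}{W-Z}+\frac{1}{W+Z},\\
\frac{2W}{(Z+4a)^2-W^2}&=-\frac{1}{W-Z-4a}+\frac{1}{-W-Z-4a}.
\end{aligned}
\end{equation}
On the respective lines, each denominator $\sigma$ on the right has positive real part, so $1/\sigma=\int_0^\infty e^{-\lambda\sigma}\dx\lambda$. The exponential shifts $\xi_1$ and $\xi_2$ by $\pm\lambda$. The four terms of \eqref{eqAiry} then follow from
\begin{equation}
\frac{1}{2\pi\I}\int_{r+\I\R}\dx W\,\cE_{b,\xi}(W)=e^{2b^3/3+b\xi}\Ai(\xi+b^2),\qquad r>|b|,
\end{equation}
together with $1/\cE_{b,\xi}(Z)=\cE_{-b,\xi}(-Z)$.
\end{proof}

The first two terms of \eqref{eqKa} are those of Definition~2.1 in~\cite{FN}. The third is written there in the variables $z=Z+2a$ and $w=W+2a$, on lines which can be moved to ours without crossing a pole. Now
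\begin{equation}
\cE_{u+a,\xi}(w-2a)=e^{w^3/3+(u-a)w^2-(\xi+4au)w+4a^2u}\;e^{2a\xi+4a^3/3},
\end{equation}
so our integrand is the one printed there times $e^{2a(\xi_2-\xi_1)}$. The same factor arises in the proof of Proposition~3.2 in~\cite{FN}. With the change of variables made there, the term of the exponent proportional to $\xi_2$ tends to $-\xi_2(V-2a)$, whereas only $-\xi_2V$ is recorded, and likewise for $\xi_1$.

\end{document}
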